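\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hr}{H^1_{rad}(\R^3)}

\title[Klein--Gordon--Maxwell waves up to the limit frequency]{Solitary waves of the Klein--Gordon--Maxwell system for every coupling and every frequency up to the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite energy solutions of the electrostatic Klein--Gordon--Maxwell system
$$-\Delta u+[m^2-(\omega-q\phi)^2]u=g(u),\qquad -\Delta\phi=q(\omega-q\phi)u^2\quad\hbox{in }\R^3 .$$
Under assumptions of Berestycki--Lions type we obtain a positive solution and infinitely many radial solutions for every $q>0$ and every $|\omega|<m$. The same holds for $|\omega|=m$ if $g(s)=o(s^2)$ at the origin. For $g(s)=|s|^{p-2}s$ with $2<p<6$, nontrivial radial solutions exist if and only if $|\omega|\le m$, and then there is one with exactly $k$ nodes for every large $k$. This removes the restriction on the frequency in the known results for $2<p<3$, and settles the limit case $|\omega|=m$. We also find infinitely many solutions with any prescribed charge.
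\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with solutions $(u,\phi)\in H^1(\R^3)\times D^{1,2}(\R^3)$ of the Klein--Gordon--Maxwell system
\begin{equation}\label{KGM}
\begin{cases}
-\Delta u+[m^2-(\omega-q\phi)^2]u=g(u)&\hbox{in }\R^3,\\
-\Delta\phi=q(\omega-q\phi)u^2&\hbox{in }\R^3,
\end{cases}
\end{equation}
where the mass $m>0$ and the coupling constant $q>0$ are given. The system describes a standing wave of frequency $\omega$ of a charged scalar field in equilibrium with its own electric field. Its variational study goes back to Benci and Fortunato \cite{BF}.

Most of the literature treats the \emph{fixed frequency problem}, in which $\omega$ is given. Let $g(s)=|s|^{p-2}s$. Infinitely many radial solutions were found in \cite{BF} for $4<p<6$ and $|\omega|<m$. D'Aprile and Mugnai \cite{DM1} reached $2<p\le4$ under the condition $\omega^2<\frac{p-2}2m^2$. They proved in \cite{DM2} that for $0<\omega\le m$ there is no nontrivial solution if $p\le2$ or $p\ge6$. Azzollini, Pisani and Pomponio \cite{APP} then obtained one nontrivial solution when
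\begin{equation}\label{old}
3\le p<4,\quad 0<\omega<m,\qquad\hbox{or}\qquad 2<p<3,\quad 0<\omega<m\sqrt{(p-2)(4-p)} .
\end{equation}
They also solved the limit case $\omega=m$, but for nonlinearities which are Sobolev supercritical at the origin, so that pure powers are excluded. Ground states and more general superlinear terms were studied, again under restrictions on $\omega/m$ for small exponents, in \cite{AP,CT,W}. The remaining results known to us are perturbative. Nonlinearities of Berestycki--Lions type are treated in \cite{JS} for small $q$ and in \cite{LLT} for small $\omega$, and the nonrelativistic regime is treated in \cite{JinS}.

One may also prescribe the conserved charge
\begin{equation}\label{charge}
\int_{\R^3}(\omega-q\phi)u^2\,dx=c
\end{equation}
and regard $\omega$ as an unknown. This \emph{fixed charge problem} is the relativistic counterpart of the search for normalized solutions.

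To our knowledge, three questions have remained open. Is the restriction on $\omega$ in \eqref{old} necessary when $2<p<3$? What happens for pure powers at $|\omega|=m$? Does the theorem of Berestycki and Lions \cite{BL} persist when the coupling is not small? We answer all three. The known obstacle is an a priori bound. The electric energy enters the action with a negative sign, and linear combinations of the Nehari and Pohozaev identities control it only under conditions like \eqref{old}.

We follow the scheme used by He, Lv, Zhang and Zhong \cite{HLZZ} for another nonlocal problem, the Kirchhoff equation with prescribed mass. There the functional is shown to be coercive on the Pohozaev set of a dilation fiber map, and the solutions are then controlled by blow up and a Liouville theorem. For \eqref{KGM} the action $I$ and the Pohozaev functional $P$ satisfy
$$3I[u]-P[u]=\|\nabla u\|_2^2-\|\nabla\phi\|_2^2 .$$
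Our main observation is that the two terms on the right have different orders. Let $R$ be the radius beyond which an almost critical radial function $u$ is small. Then $\|\nabla u\|_2^2$ is at least of the order of the \emph{area} $R^2$, whereas $\|\nabla\phi\|_2^2$ is at most of the order of the \emph{capacity} $R$. This restores coercivity for all values of the parameters. A pointwise form of the same comparison, combined with blow up, bounds the solutions having a given number of nodes.

Several tools come from elsewhere. The use of dilations to produce Palais--Smale sequences is due to Jeanjean \cite{J}, and we use it in the symmetric form of Hirata, Ikoma and Tanaka \cite{HIT}. Lemma \ref{picone} is a relative of an inequality of Lions \cite{L}, which was applied to zero mass problems in \cite{IR}. The shooting argument is modelled on McLeod, Troy and Weissler \cite{MTW}. That the charge of a large soliton is pushed towards its surface is familiar from the physics of gauged $Q$-balls \cite{LSWW}.

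\begin{definition}
A solution of \eqref{KGM} is a weak solution in $H^1(\R^3)\times D^{1,2}(\R^3)$. It is called nontrivial, positive or radial if $u$ is so. A radial solution has $k$ nodes if $u$ has exactly $k$ zeros in $0<|x|<\infty$, as a function of $|x|$. A radial ground state is a nontrivial radial solution which minimizes the action \eqref{I} among all nontrivial radial solutions.
\end{definition}

Section \ref{s2} contains the statements. In Section \ref{s3} we prove the coercivity and set up the mini-max structure, and Theorem \ref{T1} follows in Section \ref{s4}. Section \ref{s5} deals with nodal solutions in a ball of radius $L$. In Section \ref{s6} we let $\omega\to m^-$ and $L\to+\infty$, and prove Theorems \ref{T2}--\ref{T4}.

We write $\|\cdot\|_s$ for the $L^s$-norm, $\|\cdot\|$ for the $H^1$-norm, $r=|x|$, and $B_R=\{r<R\}$. Integrals without a domain are over $\R^3$. The letter $C$ denotes positive constants which may differ at each occurrence.

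\section{Statement of results}\label{s2}

Put $G(s)=\int_0^sg(t)\,dt$. We consider the following assumptions.
\begin{itemize}
\item[(G1)] $g\in C(\R,\R)$ is odd.
\item[(G2)] $\displaystyle\lim_{s\to0}g(s)/s=\lim_{|s|\to\infty}g(s)/s^5=0$.
\item[(G3)] $G(s_0)>\frac12m^2s_0^2$ for some $s_0>0$.
\end{itemize}

\begin{theorem}\label{T1}
Assume (G1) and (G2), and let $|\omega|<m$.
\begin{itemize}
\item[(i)] If (G3) holds, then for every $q>0$ the system \eqref{KGM} has a positive radial solution, a radial ground state, and a sequence of radial solutions whose action tends to $+\infty$.
\item[(ii)] If (G3) fails, then for all large $q$ the system has no nontrivial solution, radial or not.
\end{itemize}
\end{theorem}

Thus (G3) is necessary and sufficient for solvability at all couplings. To reach the limit frequency we add
\begin{itemize}
\item[(G4)] $\displaystyle\lim_{s\to0}g(s)/s^2=0$.
\end{itemize}

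\begin{theorem}[The limit frequency]\label{T2}
Assume (G1)--(G4), and let $|\omega|=m$. For every $q>0$ the system \eqref{KGM} has a positive radial solution and infinitely many radial solutions.
\end{theorem}

For pure powers we can dispense with (G4) and prescribe the number of nodes.

\begin{theorem}[Pure powers]\label{T3}
Let $g(s)=|s|^{p-2}s$ with $2<p<6$, and let $q>0$.
\begin{itemize}
\item[(i)] If $|\omega|<m$, or if $|\omega|=m$ and $p>3$, then \eqref{KGM} has a radial solution with $k$ nodes for every $k\ge0$.
\item[(ii)] If $|\omega|=m$, then \eqref{KGM} has a radial solution with $k$ nodes for every sufficiently large $k$.
\item[(iii)] If $|\omega|>m$, then \eqref{KGM} has no nontrivial radial solution.
\end{itemize}
\end{theorem}

\begin{theorem}[Prescribed charge]\label{T4}
Let $g(s)=|s|^{p-2}s$ with $2<p<6$, and let $q,c>0$. For every sufficiently large $k$ there is $\omega_k\in(0,m)$ such that \eqref{KGM} and \eqref{charge}, with $\omega=\omega_k$, have a radial solution with $k$ nodes. Moreover $\omega_k\to0$.
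\end{theorem}

\begin{remark}
We do not decide whether a positive solution exists when $|\omega|=m$ and $2<p\le3$, nor whether a radial ground state has the least action among nonradial solutions as well.
\end{remark}

Since \eqref{KGM} is invariant under $(\omega,\phi)\mapsto(-\omega,-\phi)$, we assume $\omega\ge0$ from now on.

\section{Preliminaries for the existence}\label{s3}

We first recall the reduction of \cite{BF,DM1}. For $u\in H^1(\R^3)$ let
\begin{equation}\label{N}
\mathcal N(u):=\min_{\phi\in D^{1,2}(\R^3)}\int\left(|\nabla\phi|^2+(\omega-q\phi)^2u^2\right)dx .
\end{equation}
The integral is smooth in $(u,\phi)$ and uniformly convex in $\phi$. Hence the minimizer $\phi_u$ is the only solution of the second equation in \eqref{KGM}, it depends smoothly on $u$, and it is radial if $u$ is. Truncation shows that $0\le q\phi_u\le\omega$. We put
$$\chi_u:=\omega-q\phi_u\in[0,\omega],\qquad \psi_u:=m-\chi_u,\qquad V_u:=m^2-\chi_u^2 .$$
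Testing the equation of $\phi_u$ with $\phi_u$ gives
\begin{equation}\label{D}
\|\nabla\phi_u\|_2^2=\int(\omega-\chi_u)\chi_uu^2dx,\qquad \mathcal N(u)=\omega\int\chi_uu^2dx .
\end{equation}
Under (G1) and (G2) the action
\begin{equation}\label{I}
I[u]:=\frac12\|\nabla u\|_2^2+\frac{m^2}2\|u\|_2^2-\frac12\mathcal N(u)-\int G(u)\,dx
\end{equation}
is of class $C^1$, with $I'[u]v=\int(\nabla u\cdot\nabla v+V_uuv-g(u)v)\,dx$. Its critical points in $\Hr$ are exactly the radial solutions $(u,\phi_u)$.

Consider the fiber map $(t\star u)(x):=u(e^{-t}x)$, $t\in\R$. We have
$$\mathcal N(t\star u)=\min_\phi\int\left(e^t|\nabla\phi|^2+e^{3t}(\omega-q\phi)^2u^2\right)dx .$$
So $J(t,u):=I[t\star u]$ is of class $C^1$ on $\R\times H^1(\R^3)$, and $\partial_tJ(t,u)=P[t\star u]$, where
$$P[u]:=\frac12\|\nabla u\|_2^2-\frac12\|\nabla\phi_u\|_2^2+3\int\Big(\frac12V_uu^2-G(u)\Big)dx .$$
Every solution satisfies the Pohozaev identity $P[u]=0$, see \cite{DM2}. By \eqref{N} and \eqref{I},
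\begin{equation}\label{IP}
3I[u]-P[u]=\|\nabla u\|_2^2-\|\nabla\phi_u\|_2^2 .
\end{equation}

In the rest of this section $0\le\omega<m$, and (G1) and (G2) hold. We set $\mu:=m^2-\omega^2$, so that $\mu\le V_u\le m^2$.

\begin{lemma}\label{screen}
For $u\in\Hr$ and $\rho>0$,
$$\|\nabla\phi_u\|_2^2\le\frac{4\pi m^2}{q^2}\rho+\int_{r>\rho}V_uu^2dx .$$
\end{lemma}
\begin{proof}
By Newton's theorem, $\omega\ge q\phi_u(\rho)\ge\frac{q^2}{4\pi\rho}\int_{B_\rho}\chi_uu^2dx$. In \eqref{D} we estimate $(\omega-\chi_u)\chi_u$ by $m\chi_u$ in $B_\rho$, and by $V_u$ outside $B_\rho$.
\end{proof}

\begin{lemma}\label{picone}
Let $h(s):=\min\{m^2/2,\,qm|s|\}$. For all $u,v\in H^1(\R^3)$,
$$\int h(u)v^2dx\le\int\left(|\nabla v|^2+m\psi_uv^2\right)dx\le\int\left(|\nabla v|^2+V_uv^2\right)dx .$$
\end{lemma}
\begin{proof}
We have $-\Delta\psi_u=q^2\chi_uu^2$ and $\inf\psi_u>0$. Testing with $v^2/\psi_u$ for $v\in C_c^\infty$, and arguing by density, we get $\int q^2\chi_uu^2\psi_u^{-1}v^2dx\le\|\nabla v\|_2^2$. It remains to check that
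$$m\psi_u+q^2\chi_uu^2/\psi_u\ge h(u).$$
This is clear where $\psi_u\ge m/2$. Elsewhere $\chi_u\ge m/2$, and the left side is at least $\sqrt2\,qm|u|$. Finally $V_u=\psi_u(m+\chi_u)\ge m\psi_u$.
\end{proof}

The next lemma is the comparison between capacity and area.

\begin{lemma}\label{key}
There is $C>0$ such that every $u\in\Hr$ with $\|I'[u]\|_{(\Hr)'}\le1$ satisfies
$$\|\nabla\phi_u\|_2^2\le C(1+\|\nabla u\|_2),\qquad \|u\|_2\le C(1+\|\nabla u\|_2^2).$$
\end{lemma}
\begin{proof}
Fix $\delta>0$ such that
\begin{equation}\label{delta}
|g(s)|\le\tfrac\mu2|s|\quad\hbox{for }|s|\le\delta,
\end{equation}
and put $\nu=\min\{1,\mu/2\}$ and $\ell=2/\sqrt\nu$. Let $R$ be the smallest number in $[\ell,\infty)$ such that $|u|\le\delta$ for $r\ge R$. Set
$$\eta=\min\{(r-R)_+,R\},\qquad v=\eta u,\qquad T=\int_{r>R}u^2dx .$$
Since $\|\eta v\|\le2R\|v\|$, we have
$$2R\|v\|\ge I'[u](\eta v)=\int\left(|\nabla v|^2+V_uv^2-\eta^2g(u)u-|\nabla\eta|^2u^2\right)dx\ge\nu\|v\|^2-T .$$
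On the other hand $\eta\ge\ell$ for $r\ge R+\ell$, so
$$T\le\delta^2|B_{R+\ell}\setminus B_R|+\ell^{-2}\|v\|_2^2\le CR^2+\frac\nu4\|v\|^2 .$$
These two inequalities give $\|v\|^2+T\le CR^2$. As $\eta=R$ for $r\ge2R$, it follows that
\begin{equation}\label{tail}
\int_{r>2R}u^2dx\le C .
\end{equation}
If $R>\ell$, then $|u(R)|=\delta$, and
$$4\pi R^2\delta^2\le2\int_{r>R}|u||\nabla u|\,dx\le2\sqrt T\,\|\nabla u\|_2\le CR\|\nabla u\|_2 .$$
Hence $R\le C(1+\|\nabla u\|_2)$ in all cases. The first assertion now follows from \eqref{tail} and Lemma \ref{screen} with $\rho=2R$. The second follows from \eqref{tail} and $\int_{B_{2R}}u^2dx\le CR^2\|u\|_6^2$.
\end{proof}

\begin{corollary}\label{PSP}
The action is bounded below on the set of radial solutions. Every sequence $\{u_j\}\subset\Hr$ with $\sup_jI[u_j]<\infty$, $I'[u_j]\to0$ and $P[u_j]\to0$ has a convergent subsequence.
\end{corollary}
\begin{proof}
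If $\|I'[u]\|\le1$, then \eqref{IP} and Lemma \ref{key} give
$$3I[u]-P[u]\ge\|\nabla u\|_2^2-C(1+\|\nabla u\|_2).$$
This proves the first claim. Together with Lemma \ref{key}, it also shows that $u_j$ is bounded in $H^1(\R^3)$ and that $\phi_{u_j}$ is bounded in $L^6(\R^3)$. Along a subsequence $u_j\rightharpoonup u$, and $u_j\to u$ in $L^s(\R^3)$ for $2<s<6$ by \cite{S}. We have $0\le V_{u_j}-\mu\le2mq\phi_{u_j}$, and $|g(s)|\le\varepsilon(|s|+|s|^5)+C_\varepsilon|s|^3$ for every $\varepsilon>0$. Therefore
$$\int(V_{u_j}-\mu)u_j(u_j-u)\,dx\to0,\qquad\int g(u_j)(u_j-u)\,dx\to0 .$$
Now $I'[u_j](u_j-u)\to0$ yields $\|\nabla(u_j-u)\|_2^2+\mu\|u_j-u\|_2^2\to0$.
\end{proof}

\begin{remark}\label{plus}
The oddness of $g$ was not used in Lemma \ref{key} or Corollary \ref{PSP}. Both apply to the functional $I_+$ obtained by replacing $g(s)$ with $g(s_+)$.
\end{remark}

Assume now (G3), and let $I_0:=I+\frac12\mathcal N\ge I$, which does not depend on $\omega$. By \cite[Part II, Theorem 10]{BL}, for each $n\ge1$ there is an odd continuous map from $S^{n-1}$ to $\Hr$ on whose image $\int(G(u)-\frac12m^2u^2)\,dx\ge1$. A large dilation turns it into an odd continuous map $\gamma_n$ with $I_0\circ\gamma_n<0$. Let $\Gamma_n$ be the set of odd continuous extensions of $\gamma_n$ to the closed unit ball $D^n\subset\R^n$. Let $\Gamma_+$ be the set of paths in $\Hr$ from $0$ to $|\gamma_1(1)|$. Define
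$$M_n:=\inf_{\gamma\in\Gamma_n}\max_{D^n}I\circ\gamma,\qquad M_+:=\inf_{\gamma\in\Gamma_+}\max_{[0,1]}I_+\circ\gamma .$$

\begin{lemma}\label{levels}
There are numbers $0<\alpha_n\le\beta_n$ with $\alpha_n\to\infty$ such that $M_n\in[\alpha_n,\beta_n]$ and $M_+\in[\alpha_1,\beta_1]$. If (G4) holds, they can be chosen independent of $\omega\in[0,m)$.
\end{lemma}
\begin{proof}
The upper bounds follow from $\mathcal N\ge0$. We claim that
\begin{equation}\label{lower}
\min\{I[u],I_+[u]\}\ge\frac14\|\nabla u\|_2^2-\int\bar G(u)\,dx,
\end{equation}
where $\bar G\ge0$ is continuous, vanishes near $0$, and is $o(s^6)$ at infinity. Since $\mathcal N(u)\le\omega^2\|u\|_2^2$, we can take $\bar G(s)=(G(s)-\frac\mu2s^2)_+$. Under (G4) we take instead $\bar G(s)=(G(s)-\frac14h(s)s^2)_+$, which is independent of $\omega$. In this case \eqref{lower} follows from Lemma \ref{picone}, because \eqref{D} gives $m^2\|u\|_2^2-\mathcal N(u)\ge\int m\psi_uu^2dx$.

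Let $O:=\{0\}\cup\{u\in\Hr:\int\bar G(u)\,dx<\frac18\|\nabla u\|_2^2\}$. Since $\bar G(s)\le Cs^6$, the set $O$ contains all $u$ with $\|\nabla u\|_2$ small. So it is open, and there is $\varepsilon>0$ with
\begin{equation}\label{bdry}
\int\bar G(u)\,dx=\frac18\|\nabla u\|_2^2\ge\varepsilon\quad\hbox{on }\partial O .
\end{equation}
By \eqref{lower}, both $I$ and $I_+$ are at least $\frac18\|\nabla u\|_2^2$ on $\overline O$. Take an orthonormal basis $\{e_i\}$ of $D^{1,2}_{rad}(\R^3)$ and put
$$\alpha_n:=\inf\left\{\tfrac18\|\nabla u\|_2^2:\ u\in\partial O,\ u\perp e_1,\dots,e_{n-1}\hbox{ in }D^{1,2}\right\}.$$
For $\gamma\in\Gamma_n$, the set $\gamma^{-1}(O)$ is an open symmetric neighbourhood of $0$ whose closure avoids $S^{n-1}$. By the Borsuk--Ulam theorem, its boundary contains a point $y$ with $\gamma(y)\perp e_1,\dots,e_{n-1}$. Hence $M_n\ge\alpha_n$. Every path in $\Gamma_+$ meets $\partial O$, so $M_+\ge\alpha_1$.

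If the nondecreasing sequence $\alpha_n$ were bounded, there would be $u_n\in\partial O$ with $u_n\rightharpoonup0$ in $D^{1,2}$. Since $|u_n(r)|\le Cr^{-1/2}$, the functions $\bar G(u_n)$ would be supported in a fixed ball. By Rellich's theorem their integrals would tend to $0$, contrary to \eqref{bdry}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s4}

\begin{proof}[Proof of (i)]
We argue as in \cite{HIT,J}. Let $\widetilde\Gamma_n$ consist of the continuous maps $(\tau,\gamma):D^n\to\R\times\Hr$ with $\tau$ even, $\tau=0$ on $S^{n-1}$, and $\gamma\in\Gamma_n$. For such a map $\tau\star\gamma\in\Gamma_n$, so the mini-max value of $J$ over $\widetilde\Gamma_n$ equals $M_n$. This value is positive, while $J<0$ on the boundary data.

The functional $J$ is invariant under the isometry $(t,u)\mapsto(t,-u)$. We apply the equivariant quantitative deformation lemma to maps $(0,\gamma)$ with $\gamma\in\Gamma_n$ almost optimal. It gives points $(t_j,v_j)$ with
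$$t_j\to0,\qquad J(t_j,v_j)\to M_n,\qquad J'(t_j,v_j)\to0 .$$
Then $u_j=t_j\star v_j$ satisfies $I[u_j]\to M_n$, $I'[u_j]\to0$ and $P[u_j]\to0$. By Corollary \ref{PSP}, $M_n$ is a critical value of $I$, and $M_n\to\infty$ by Lemma \ref{levels}.

In view of Remark \ref{plus}, the same argument without symmetry gives a critical point $u$ of $I_+$ at the level $M_+>0$. Testing with the negative part of $u$ shows that $u\ge0$. Hence $u$ solves \eqref{KGM}, and $u>0$ by elliptic regularity and the strong maximum principle.

Finally, (G2) and $I'[u]u=0$ imply that the nontrivial solutions stay away from $0$ in $H^1(\R^3)$. By Corollary \ref{PSP}, a sequence of nontrivial radial solutions which minimizes $I$ has a subsequence converging to a radial ground state.
\end{proof}

\begin{proof}[Proof of (ii)]
Now $W(s):=m^2s^2-2G(s)\ge0$ for all $s$. With $\delta$ as in \eqref{delta}, we have $W(s)\ge\omega^2s^2$ for $|s|\le\delta$. Let $(u,\phi_u)$ be a solution. The identity $P[u]=0$ reads
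$$\|\nabla u\|_2^2+3\int W(u)\,dx=\|\nabla\phi_u\|_2^2+3\int\chi_u^2u^2dx\le3\mathcal N(u).$$
Choosing $\phi=\frac\omega q\min\{|u|/\delta,1\}$ in \eqref{N}, we find
$$\mathcal N(u)\le\frac{\omega^2}{q^2\delta^2}\|\nabla u\|_2^2+\omega^2\int_{|u|<\delta}u^2dx\le\frac{\omega^2}{q^2\delta^2}\|\nabla u\|_2^2+\int W(u)\,dx .$$
Hence $u=0$ as soon as $q^2\delta^2>3\omega^2$.
\end{proof}

\section{Properties of the nodal solutions in a ball}\label{s5}

In this section $g(s)=|s|^{p-2}s$ with $2<p<6$. For $a\ge0$ and $b\in[0,m]$ we consider the initial value problem
\begin{equation}\label{IVP}
\begin{cases}
(r^2u')'=r^2(V-|u|^{p-2})u,& u(0)=a,\quad u'(0)=0,\\
(r^2\chi')'=q^2r^2u^2\chi,&\chi(0)=b,\quad\chi'(0)=0,
\end{cases}
\end{equation}
where $V:=(m^2-\chi^2)_+$. The function $\chi$ vanishes identically if $b=0$, and $\chi'>0$ for $r>0$ if $a,b>0$. The energy $E:=\frac12u'^2+\frac1p|u|^p-\frac12Vu^2$ satisfies
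\begin{equation}\label{Eprime}
E'=-\frac2ru'^2-\frac12V'u^2\quad\hbox{a.e.}
\end{equation}
Since $V$ is nonincreasing with values in $[0,m^2]$, this gives
\begin{equation}\label{Ebound}
\frac12u'(r)^2+\frac1p|u(r)|^p\le\frac{a^p}p+m^2\max_{[0,r]}u^2 .
\end{equation}
Hence $u$ and $u'$ are bounded in terms of $a$, and the solution is global. It depends continuously on $(a,b)$ in $C^1_{loc}$. If $a>0$, all zeros of $u$ are simple.

Let $k\ge0$ and $L\ge1$. We call $(u,\chi)$ a \emph{$(k,L)$-solution} if $a>0$, $u(L)=0$, $u$ has exactly $k$ zeros in $(0,L)$, and its \emph{frequency}
$$\omega:=\chi(L)+L\chi'(L)$$
is at most $m$. Note that $\omega$ is the limit at infinity of the harmonic continuation of $\chi$ outside $B_L$. Since $(r\chi)''=q^2ru^2\chi\ge0$, such a solution satisfies
\begin{equation}\label{mono}
\chi+r\chi'\le\omega\le m\quad\hbox{on }[0,L].
\end{equation}
Consequently $V=m^2-\chi^2$ and $\psi:=m-\chi>0$ on $[0,L]$, and $r\psi$ is nondecreasing there. In particular,
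\begin{equation}\label{coulomb}
V(r)\ge m\psi(r)\ge\frac{m\,s\,\psi(s)}r\quad\hbox{for }0<s\le r\le L .
\end{equation}
Lemma \ref{picone} holds for $v\in H^1_0(B_L)$, with the same proof. We first bound the amplitude by blow up.

\begin{lemma}\label{amp}
For each $k$ there is $a_k>0$ such that $u$ has at least $k+2$ zeros in $(0,1)$ whenever $a\ge a_k$ and $b\in[0,m]$. Hence every $(k,L)$-solution satisfies $a<a_k$ and $|u|+|u'|\le C_k$, with $C_k$ independent of $L$.
\end{lemma}
\begin{proof}
As $a\to\infty$, the function $a^{-1}u(a^{-(p-2)/2}s)$ converges in $C^1_{loc}$, uniformly in $b$, to the solution of
$$(s^2U')'=-s^2|U|^{p-2}U,\qquad U(0)=1,\quad U'(0)=0 .$$
It suffices to know that $U$ has infinitely many zeros. We recall the proof of this classical fact.

Suppose that $U$ has one sign, say $U>0$, for large $s$. Then $sU$ is eventually positive and concave, so $sU'\ge-U$. Also $U'<0$ for large $s$, since otherwise $U$ would be bounded away from $0$ and $s^2U'\to-\infty$. Integrating the equation over $(s/2,s)$ gives $sU\ge-s^2U'\ge s^3U^{p-1}/C$ for large $s$. Thus $U+s|U'|\le Cs^{-2/(p-2)}$. As $p<6$, the function
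$$s^3\Big(\frac12U'^2+\frac1p|U|^p\Big)+\frac12s^2UU'$$
tends to $0$ at infinity. But it vanishes at $0$ and has derivative $\frac{6-p}{2p}s^2|U|^p$, a contradiction.

The last assertion of the lemma follows from \eqref{Ebound}.
\end{proof}

\begin{lemma}\label{cont}
For all $k\ge0$ and $L\ge1$ there is a compact connected set $\mathcal C_{k,L}$ of initial data of $(k,L)$-solutions which contains a point with $b=0$, and on which the frequency takes every value in $[0,m]$.
\end{lemma}
\begin{proof}
The function $w=ru$ solves $w''=(V-|u|^{p-2})w$. For $a>0$ write $(w,w')=\varrho(\sin\theta,\cos\theta)$ with $\varrho>0$ and $\theta(0)=0$. Then $\theta(L)$ is continuous in $(a,b)$, and $\theta'=1$ at the zeros of $w$. So $\theta(L)=(k+1)\pi$ exactly when $u(L)=0$ and $u$ has $k$ zeros in $(0,L)$.

For a small $a=\underline a>0$ and all $b\in[0,m]$ we have $|u|^{p-2}<\pi^2/L^2$ on $[0,L]$. Then $\theta(L)<\pi$ by Sturm comparison. For $a=a_k$ we have $\theta(L)>(k+1)\pi$. By the Leray--Schauder continuation theorem, the level set $\{\theta(L)=(k+1)\pi\}$ in $[\underline a,a_k]\times[0,m]$ contains a compact connected set $\mathcal C$ joining $b=0$ to $b=m$.

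The continuous function $\omega=\chi(L)+L\chi'(L)$ vanishes for $b=0$ and exceeds $m$ for $b=m$. Let $\mathcal C_{k,L}$ be a component of $\mathcal C\cap\{\omega\le m\}$ containing a point with $b=0$. Each component of a proper closed subset of a continuum meets the relative boundary of that subset. Hence $\omega=m$ somewhere on $\mathcal C_{k,L}$.
\end{proof}

\begin{lemma}\label{point}
Let $(u,\chi)$ be a $(k,L)$-solution.
\begin{itemize}
\item[(i)] If $|u|\ge\varepsilon>0$ on $[\rho,\rho+\ell]\subset[1,L]$, where $0<\ell\le1$, then $\chi\le C/\rho$ on $[0,\rho+\ell]$. Here $C$ depends only on $\varepsilon,\ell,m,q$.
\item[(ii)] For $0<r\le L$,
$$E(r)\ge\int_r^L\frac2su'(s)^2ds-\frac{m^2}{q^2r^2}.$$
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{mono} we have $\chi'\le m/r$. Hence
$$2m\rho\ge(\rho+\ell)^2\chi'(\rho+\ell)\ge q^2\varepsilon^2\ell\rho^2\chi(\rho)\qquad\hbox{and}\qquad\chi(\rho+\ell)\le\chi(\rho)+m/\rho,$$
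which proves (i). For (ii) we integrate \eqref{Eprime}, using $E(L)\ge0$ and
$$q^2\int_r^L\chi\chi'u^2ds=\int_r^L\chi'\Big(\chi''+\frac2s\chi'\Big)ds\le\frac{m^2}{2L^2}+\int_r^L\frac{2m^2}{s^3}ds\le\frac{m^2}{r^2}.\qedhere$$
\end{proof}

In the rest of this section $\delta>0$ is a number with
\begin{equation}\label{delta2}
(2\delta)^{p-2}\le m^2/4 .
\end{equation}

\begin{lemma}\label{radius}
There is $R_k=R_k(\delta)\ge1$, independent of $L$, such that every $(k,L)$-solution satisfies $|u(r)|<\delta$ for $R_k\le r\le L$.
\end{lemma}
\begin{proof}
Since $u(L)=0$, it suffices to bound the points $\rho<L$ with $|u(\rho)|=\delta$. Suppose that such a point is large. The constants in this proof depend on $k$ and $\delta$, but not on $\rho$ or $L$.

Put $\ell=\min\{1,\delta/(2C_k)\}$. Then $\delta/2\le|u|\le2\delta$ on $[\rho,\rho+\ell]$, so $\rho+\ell<L$. By Lemma \ref{point}(i), $\chi\le C/\rho$ on $[0,\rho+\ell]$. The equation and \eqref{delta2} now give $|u''|\ge m^2\delta/4$ on $[\rho,\rho+\ell]$. Hence $\int_\rho^{\rho+\ell}u'^2dr\ge1/C$. By Lemma \ref{point}(ii), there is $\kappa>0$ such that
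\begin{equation}\label{positive}
\frac12u'^2+\frac1p|u|^p-\frac{m^2}2u^2=E-\frac12\chi^2u^2\ge\frac\kappa\rho-\frac C{\rho^2}\ge\frac\kappa{2\rho}\quad\hbox{on }[\rho/2,\rho].
\end{equation}

Define $\xi>0$ by $\xi^{p-2}=pm^2/2$. Let $A\subset[\rho/2,\rho]$ be an interval on which $u$ does not vanish, say $u>0$. At points of $A$ where $u\le\xi$, \eqref{positive} gives $|u'|\ge(\kappa/\rho)^{1/2}$. At points where $u\ge\xi$,
$$u''\le-\frac{p-2}2m^2\xi+\frac C\rho\le-\frac1C .$$
So every critical point of $u$ in $A$ is a strict local maximum, and there is at most one. Therefore $A\cap\{u\le\xi\}$ consists of at most two intervals, each of length at most $C\sqrt\rho$. The set $A\cap\{u\ge\xi\}$ is an interval of length at most $C$, because $|u'|\le C_k$.

Thus $|A|\le C\sqrt\rho$. Since $u$ has at most $k$ zeros in $[\rho/2,\rho]$, we get $\rho/2\le(k+1)C\sqrt\rho$. This bounds $\rho$.
\end{proof}

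We must also prevent nodes from escaping to infinity with small amplitude. We say that a $(k,L)$-solution has a \emph{tail at $R\in(0,L)$} if $|u(R)|=\delta$, $u\ne0$ on $[R,L)$, and one of the following holds:
$$\hbox{(T1)}\quad|u|^{p-2}\le\tfrac12V\ \hbox{ on }[R,L];\qquad\quad\hbox{(T2)}\quad|u|^{p-2}\le\tfrac12h(u)\ \hbox{ on }[R,L].$$
By Lemma \ref{picone}, if either inequality holds on the set where a function $v\in H_0^1(B_L)$ is nonzero, then
\begin{equation}\label{form}
\int_{B_L}\left(|\nabla v|^2+(V-|u|^{p-2})v^2\right)dx\ge\frac12\int_{B_L}Vv^2dx .
\end{equation}

\begin{lemma}\label{auto}
Let $0\le\omega<m$, or let $\omega=m$ and $p>3$. If $\delta$ is small enough, independently of $k$ and $L$, then every $(k,L)$-solution of frequency $\omega$ has a tail.
\end{lemma}
\begin{proof}
Besides \eqref{delta2}, we require $\delta^{p-2}\le(m^2-\omega^2)/2$ in the first case, and $\delta^{p-3}\le qm/2$ in the second. Then the inequality in (T1), respectively (T2), holds wherever $|u|\le\delta$. Let $v$ be equal to $u$ on its last nodal domain and to $0$ elsewhere. For this $v$ the left side of \eqref{form} vanishes, so $\max|v|>\delta$. The last point of $(0,L)$ at which $|u|=\delta$ is the required $R$.
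\end{proof}

For $p\le3$ and $\omega=m$ we instead carry the tail along $\mathcal C_{k,L}$ from $\omega=0$. A solution with many nodes is large, and its Coulomb barrier then dominates the nonlinearity.

\begin{lemma}\label{large}
Fix $\delta$ as in \eqref{delta2}. There are $k_0$ and $C_0$ with the following property. If $k\ge k_0$ and $L\ge R_k+1$, then every solution in $\mathcal C_{k,L}$ has a tail of type (T1) at a point $R$ with
\begin{equation}\label{Rk}
k\le C_0R^{\frac{2p}{p-2}},\qquad R\,\chi(R)\le C_0 .
\end{equation}
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $k$ or $L$. Let $\mathcal U\subset\mathcal C_{k,L}$ be the set of solutions with a tail of type (T1). If $b=0$, then $V=m^2$, and the proof of Lemma \ref{auto} shows that the solution lies in $\mathcal U$. So $\mathcal U\neq\emptyset$.

\emph{Step 1: estimates in $\mathcal U$.} Take a solution in $\mathcal U$ with a tail at $R$. By Lemma \ref{radius}, $R+1\le L$. By (T1), $r^2|u|'$ is nondecreasing on $[R,L]$, and it is negative at $L$. Hence $|u|'<0$ and $|u|\le\delta$ on $[R,L]$. Since $|(ru)''|\le m^2|ru|$ there, we get
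\begin{equation}\label{der}
r|u'|\le C(R+1)\quad\hbox{on }[R,R+1].
\end{equation}
The local Pohozaev identity reads
$$\Big(r^3E+\frac12r^2uu'\Big)'=r^2\Big(\frac{6-p}{2p}|u|^p-Vu^2+r\chi\chi'u^2\Big)\ge r^2\Big(\frac{6-p}{4p}|u|^p-C\Big).$$
Integrating over $(0,R+1)$ and using \eqref{der}, we obtain $\int_{B_{R+1}}|u|^pdx\le C(R+1)^3$.

The first $k$ nodal domains lie in $B_R$. If $v$ is the restriction of $u$ to one of them, then the H\"older and Sobolev inequalities and the equation give
$$\|v\|_p^2\le CR^{\frac{6-p}p}\|\nabla v\|_2^2\le CR^{\frac{6-p}p}\|v\|_p^p .$$
Thus $\|v\|_p^p\ge R^{-(6-p)/(p-2)}/C$. Summing over these domains, we find $k\le C(R+1)^{2p/(p-2)}$.

In particular $R\ge1$ for large $k$. By \eqref{der}, we then have $|u|\ge\delta/2$ on an interval $[R,R+\ell]$ of fixed length. Lemma \ref{point}(i) gives $R\chi(R)\le C$. So \eqref{Rk} holds in $\mathcal U$.

\emph{Step 2: the inequality (T1) is strict.} Let $\sigma=1/(p-2)$. By \eqref{Rk} we can fix $k_0$ so that $\chi(R)\le m/2$ and $R\ge2\sigma/m$ for $k\ge k_0$. Then \eqref{coulomb} gives $V\ge m^2R/(2r)$ on $[R,L]$. The function $z=\delta(R/r)^\sigma$ satisfies
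$$-\Delta z+\frac12Vz\ge\Big(\frac{m^2R}{4r}-\frac{\sigma^2}{r^2}\Big)z\ge0\quad\hbox{for }R<r<L,$$
whereas $-\Delta|u|+\frac12V|u|\le0$ there by (T1). By the maximum principle $|u|\le z$. Hence
$$|u|^{p-2}\le\delta^{p-2}\frac Rr<\frac{m^2R}{4r}\le\frac12V\quad\hbox{on }[R,L].$$

\emph{Step 3: conclusion.} The strict inequalities $|u|^{p-2}<\frac12V$ and $u'\ne0$ hold on some interval $[R-\varepsilon,L]$. They persist for nearby solutions in $\mathcal C_{k,L}$, which therefore have a tail at a point close to $R$. So $\mathcal U$ is relatively open.

Next, let solutions in $\mathcal U$ with tails at $R_n\to R$ converge to $(u,\chi)$. Then $R\ge1$, $|u(R)|=\delta$, (T1) holds, and $|u|$ is nonincreasing on $[R,L]$. Since zeros are simple, $u\ne0$ on $[R,L)$. So $\mathcal U$ is closed, and $\mathcal U=\mathcal C_{k,L}$ by connectedness.
\end{proof}

\section{Asymptotic behavior of the solutions}\label{s6}

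\subsection{The case of $\omega\to m^-$}

\begin{proof}[Proof of Theorem \ref{T2}]
By (G4) we can fix $\delta>0$ such that $h(s)=qm|s|$ and $|g(s)|\le\frac14h(s)|s|$ for $|s|\le\delta$. We first prove a version of Lemma \ref{key} for exact solutions, with constants independent of $\omega\in[0,m)$.

Let $u$ be a radial solution. Let $R$ be the smallest number in $[1,\infty)$ such that $|u|\le\delta$ for $r\ge R$. Let $0\le\zeta\le1$ be a Lipschitz function which vanishes in $B_R$ and equals $1$ near infinity, and put $v=\zeta^3u$. Testing the equation with $\zeta^6u$ gives
$$\int\left(|\nabla v|^2+V_uv^2-\zeta^6g(u)u\right)dx=9\int\zeta^4|\nabla\zeta|^2u^2dx .$$
By Lemma \ref{picone}, the left side is at least $\int(\frac12V_u+\frac14qm|u|)v^2dx$. Young's inequality yields
$$\int\zeta^6\left(V_uu^2+|u|^3\right)dx\le C\int|\nabla\zeta|^6dx .$$
We let $\zeta$ increase linearly on $[R,R+1]$, and then on $[\rho,2\rho]$. This gives
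\begin{equation}\label{unif}
\int_{r>R}|u|^3dx\le CR^2,\qquad\int_{r>2\rho}\left(V_uu^2+|u|^3\right)dx\le C\rho^{-3}\quad\hbox{for }\rho\ge R .
\end{equation}
If $R>1$, then
$$4\pi R^2\delta^{5/2}\le\frac52\int_{r>R}|u|^{3/2}|\nabla u|\,dx\le CR\|\nabla u\|_2 .$$
Together with \eqref{unif} and Lemma \ref{screen}, this shows that
\begin{equation}\label{unif2}
R+\|\nabla\phi_u\|_2^2\le C(1+\|\nabla u\|_2).
\end{equation}

Now fix $n$ and let $\omega_j\to m^-$. Let $(u_j,\phi_j)$ be a radial solution of frequency $\omega_j$ at the level $M_n$, as found in Section \ref{s4}. By \eqref{IP} and Lemma \ref{levels},
$$3\alpha_n\le\|\nabla u_j\|_2^2-\|\nabla\phi_j\|_2^2\le3\beta_n .$$
By \eqref{unif2}, the pairs $(u_j,\phi_j)$ are bounded in $D^{1,2}\times D^{1,2}$, and the corresponding radii $R$ are bounded. A subsequence converges weakly, a.e., and in $L^s_{loc}$ for $s<6$ to a radial pair $(u,\phi)$. This pair satisfies $0\le q\phi\le m$ and solves \eqref{KGM} with $\omega=m$ in the sense of distributions.

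By (G2) and Vitali's theorem, $g(u_j)u_j\to g(u)u$ in $L^1_{loc}$. By \eqref{unif} the convergence holds in $L^1(\R^3)$. Since $\int g(u_j)u_j\,dx\ge\|\nabla u_j\|_2^2$, we get
\begin{equation}\label{nontriv}
3\alpha_n\le\int g(u)u\,dx<\infty .
\end{equation}
In particular $u\ne0$, and hence $\phi\ne0$.

It remains to see that $u\in L^2(\R^3)$. The function $\phi$ is nonnegative and superharmonic, so $m^2-(m-q\phi)^2\ge mq\phi\ge1/(Cr)$ for $r\ge1$. By \eqref{unif} and Fatou's lemma, $\int_{2\rho<r<4\rho}u^2dx\le C\rho^{-2}$ for large $\rho$. Summing over dyadic values of $\rho$ gives $u\in L^2(\R^3)$.

Since $\alpha_n\to\infty$, \eqref{nontriv} shows that we obtain infinitely many solutions. If we start from the positive solutions at the level $M_+$, the limit is nonnegative and nontrivial, hence positive.
\end{proof}

\subsection{The case of $L\to+\infty$}
Here again $g(s)=|s|^{p-2}s$ with $2<p<6$.

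\begin{lemma}\label{limit}
Fix $k$, and $\delta$ as in \eqref{delta2}. Let $L_n\to\infty$, and let $(u_n,\chi_n)$ be $(k,L_n)$-solutions which have tails and whose frequencies $\omega_n$ tend to $\omega$. Then \eqref{KGM} has a radial solution $(u,\phi)$ with $k$ nodes such that, along a subsequence,
$$\int_{B_{L_n}}\chi_nu_n^2\,dx\to\int(\omega-q\phi)u^2dx .$$
\end{lemma}
\begin{proof}
By Lemma \ref{amp}, a subsequence converges in $C^1_{loc}$ to a solution $(u,\chi)$ of \eqref{IVP}. By Lemma \ref{radius}, the tails start in $(0,R_k)$. So $|u|=\delta$ at some point, $u\not\equiv0$, and the zeros of $u$ are simple. All zeros of $u_n$ in $(0,L_n)$ lie in $(0,R_k)$. Hence $u$ has exactly $k$ zeros.

By \eqref{mono} we have $\chi+r\chi'\le m$ on $[0,\infty)$, which forces $\chi(R_k)<m$. So \eqref{coulomb} gives $V_n\ge\kappa/r$ on $[R_k,L_n]$ for large $n$, with $\kappa>0$ independent of $n$. Let $\eta=(r-R_k)_+$. We test the equation with $\eta^2u_n$ and apply \eqref{form} to $v=\eta u_n$. The result is
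$$\frac\kappa2\int_{B_{L_n}}\frac{\eta^2}ru_n^2\,dx\le\int_{B_{L_n}}|\nabla\eta|^2u_n^2\,dx\le\int_{B_{L_n}}u_n^2\,dx .$$
Since $|u_n|\le C_k$ and $\eta^2/r\sim r$ at infinity, it follows that $\int_{B_{L_n}}(1+r)u_n^2\,dx\le C$. Extend $u_n$ by zero outside $B_{L_n}$. Then $u_n\to u$ in $L^2(\R^3)$, and $\|\nabla u_n\|_2^2\le\|u_n\|_p^p\le C$. Thus $u\in H^1(\R^3)$ and $\int\chi_nu_n^2\,dx\to\int\chi u^2dx$.

The $L^2$ bound also gives $r^2\chi_n'\le C$ on $[0,L_n]$, and
$$0\le\omega_n-\chi_n(r)-r\chi_n'(r)=q^2\int_r^{L_n}s\,u_n^2\chi_n\,ds\le\frac Cr .$$
Hence $\phi:=(\omega-\chi)/q$ satisfies $0\le\phi\le C/r$ and $|\phi'|\le C/r^2$. So $\phi\in D^{1,2}(\R^3)$, and $(u,\phi)$ solves \eqref{KGM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $0\le\omega\le m$. By Lemma \ref{cont}, each $\mathcal C_{k,L}$ contains a solution of frequency $\omega$. It has a tail, by Lemma \ref{auto} in case (i), and by Lemma \ref{large} in case (ii) when $k\ge k_0$ and $L$ is large. Lemma \ref{limit} now gives (i) and (ii).

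For (iii), let $(u,\phi)$ be a nontrivial radial solution with $\omega>m$. It is classical, and $|u|\le C/r$ by the radial lemma \cite{S}. The function $\chi=\omega-q\phi$ is nonnegative, nondecreasing, and tends to $\omega$. Put $w=ru$ and
$$\mathcal E=\frac12w'^2+\frac12(\chi^2-m^2)w^2+\frac1pr^{2-p}|w|^p .$$
For large $r$ we have $\mathcal E\ge(w'^2+w^2)/C>0$, and
$$\mathcal E'=\chi\chi'w^2-\frac{p-2}{pr}|u|^{p-2}w^2\ge-Cr^{1-p}\mathcal E .$$
Since $p>2$, it follows that $\liminf_{r\to\infty}\mathcal E>0$. But $u\in H^1(\R^3)$ implies $\mathcal E\in L^1(1,\infty)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $k\ge k_0$ and $L\ge R_k+1$. The charge $Q:=\int_{B_L}\chi u^2dx$ is continuous on $\mathcal C_{k,L}$ and vanishes where $b=0$. By \eqref{mono}, the function $r(\omega-\chi)$ is nondecreasing on $[0,L]$. With $R$ as in Lemma \ref{large}, we therefore have
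$$\frac{q^2Q}{4\pi}=L^2\chi'(L)=L(\omega-\chi(L))\ge R(\omega-\chi(R))\ge R\omega-C_0 .$$
By \eqref{Rk},
\begin{equation}\label{freq}
\omega\le C(1+Q)\,k^{-\frac{p-2}{2p}}\quad\hbox{on }\mathcal C_{k,L},
\end{equation}
where $C$ is independent of $k$ and $L$.

Take $k$ so large that $C(1+c)k^{-(p-2)/(2p)}<m$. Then $Q>c$ at the points of $\mathcal C_{k,L}$ where $\omega=m$. By connectedness, $Q=c$ at some point of $\mathcal C_{k,L}$. Let $L\to\infty$ along a sequence for which the corresponding frequencies converge, say to $\omega_k$. Lemma \ref{limit} gives a radial solution with $k$ nodes which satisfies \eqref{charge}. We have $\omega_k>0$ because $c>0$, and \eqref{freq} shows that $\omega_k<m$ and $\omega_k\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APP} A. Azzollini, L. Pisani, A. Pomponio, Improved estimates and a limit case for the electrostatic Klein--Gordon--Maxwell system, Proc. Roy. Soc. Edinburgh Sect. A 141 (2011), 449--463.

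\bibitem{AP} A. Azzollini, A. Pomponio, Ground state solutions for the nonlinear Klein--Gordon--Maxwell equations, Topol. Methods Nonlinear Anal. 35 (2010), 33--42.

\bibitem{BF} V. Benci, D. Fortunato, Solitary waves of the nonlinear Klein--Gordon equation coupled with the Maxwell equations, Rev. Math. Phys. 14 (2002), 409--420.

\bibitem{BL} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations, I and II, Arch. Rational Mech. Anal. 82 (1983), 313--345 and 347--375.

\bibitem{CT} S. Chen, X. Tang, Improved results for Klein--Gordon--Maxwell systems with general nonlinearity, Discrete Contin. Dyn. Syst. 38 (2018), 2333--2348.

\bibitem{DM1} T. D'Aprile, D. Mugnai, Solitary waves for nonlinear Klein--Gordon--Maxwell and Schr\"odinger--Maxwell equations, Proc. Roy. Soc. Edinburgh Sect. A 134 (2004), 893--906.

\bibitem{DM2} T. D'Aprile, D. Mugnai, Non-existence results for the coupled Klein--Gordon--Maxwell equations, Adv. Nonlinear Stud. 4 (2004), 307--322.

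\bibitem{HLZZ} Q. He, Z. Lv, Y. Zhang, X. Zhong, Positive normalized solution to the Kirchhoff equation with general nonlinearities of mass super-critical, arXiv preprint, October 2021.

\bibitem{HIT} J. Hirata, N. Ikoma, K. Tanaka, Nonlinear scalar field equations in $\R^N$: mountain pass and symmetric mountain pass approaches, Topol. Methods Nonlinear Anal. 35 (2010), 253--276.

\bibitem{IR} I. Ianni, D. Ruiz, Ground and bound states for a static Schr\"odinger--Poisson--Slater problem, Commun. Contemp. Math. 14 (2012), 1250003.

\bibitem{J} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, Nonlinear Anal. 28 (1997), 1633--1659.

\bibitem{JS} W. Jeong, J. Seok, On perturbation of a functional with the mountain pass geometry, Calc. Var. Partial Differential Equations 49 (2014), 649--668.

\bibitem{JinS} S. Jin, J. Seok, Nonrelativistic limit of solitary waves for nonlinear Maxwell--Klein--Gordon equations, Calc. Var. Partial Differential Equations 60 (2021).

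\bibitem{LSWW} K. Lee, J. A. Stein-Schabes, R. Watkins, L. M. Widrow, Gauged $Q$ balls, Phys. Rev. D 39 (1989), 1665--1673.

\bibitem{L} P.-L. Lions, Solutions of Hartree--Fock equations for Coulomb systems, Comm. Math. Phys. 109 (1987), 33--97.

\bibitem{LLT} X.-Q. Liu, G.-D. Li, C.-L. Tang, Existence of nontrivial solutions for the Klein--Gordon--Maxwell system with Berestycki--Lions conditions, Adv. Nonlinear Anal. 12 (2023).

\bibitem{MTW} K. McLeod, W. C. Troy, F. B. Weissler, Radial solutions of $\Delta u+f(u)=0$ with prescribed numbers of zeros, J. Differential Equations 83 (1990), 368--378.

\bibitem{S} W. A. Strauss, Existence of solitary waves in higher dimensions, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{W} F. Wang, Ground-state solutions for the electrostatic nonlinear Klein--Gordon--Maxwell system, Nonlinear Anal. 74 (2011), 4796--4803.

\end{thebibliography}

\end{document}
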